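\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand\p{\partial}
\newcommand\CA{\mathcal A}
\newcommand\CB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\CD{\mathcal D}
\newcommand\CO{\mathcal O}
\newcommand\CR{\mathcal R}
\newcommand\CV{\mathcal V}
\newcommand\CZ{\mathcal Z}
\newcommand\CAhat{\hat{\CA}}
\newcommand\CVhat{\hat{\CV}}
\newcommand\hh{\mathfrak h}
\newcommand\XX{\mathbf X}
\newcommand\YY{\mathbf Y}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{On the equivalence of quasi-triviality and integrability for
perturbations of systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

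\begin{document}

\begin{abstract}
We prove that quasi-triviality implies integrability, to all orders, for
perturbations of a semi-Hamiltonian system without characteristic integrals.
For two components, the hypothesis says that Laplace's cascade does not
terminate. The perturbation need not be Hamiltonian, and if it has no first
order term, the two properties are equivalent. The hypothesis is sharp: a
genuinely nonlinear system with a characteristic integral has quasi-trivial
infinitesimal perturbations which are not integrable. We also prove that a
system without Riemann invariants has no quasi-trivial perturbations except
the trivial ones.
\end{abstract}

\maketitle

\section{Introduction}

The work of B.\ Dubrovin and Y.\ Zhang \cite{DZ} on two-dimensional
topological field theory led to a perturbative approach to integrable
equations. One starts from a system of hydrodynamic type $u_t=V(u)u_x$ in $n$
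unknowns, and adds to it a series of terms containing higher derivatives. Two
properties of such a perturbation are basic. It is \emph{integrable} if all
the commuting flows of the original system survive. It is
\emph{quasi-trivial} if it can be removed by a change of variables which is
rational in the derivatives of $u$. The first property is the one that we
would like to classify. The second reproduces the genus expansion of the field
theory, and it is a tool in the study of gradient catastrophe \cite{D2}.

A.\ Barakat \cite{B} and, independently, S.-Q.\ Liu and Zhang \cite{LZ1}
proved that the deformations of the bihamiltonian structure of the
dispersionless KdV hierarchy are quasi-trivial. Dubrovin, Liu and Zhang
\cite{DLZ} proved the same for all semisimple bihamiltonian structures. These
theorems suggest that quasi-triviality is a form of integrability. For $n=1$
this is not so: Liu and Zhang \cite{LZ2} showed that \emph{every} perturbation
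of the Hopf equation is quasi-trivial, if logarithms are allowed. For systems,
the closest result to ours is that of D.\ Yang \cite{Y}. He proved by direct
calculation that, up to second order, a Hamiltonian perturbation of a
genuinely nonlinear integrable system is quasi-trivial if and only if it is
integrable.

In this paper we settle the question to all orders. The answer depends on the
linear system whose solutions $w$ parametrize the commuting flows. A
\emph{characteristic integral} is a linear differential expression in $w$
which, on every solution, depends on just one of the Riemann invariants. Such
integrals always exist for $n=1$, but for $n\ge2$ they are exceptional. Our
main result, Theorem~\ref{mainthm}, states that in their absence \emph{every
quasi-trivial perturbation is integrable}. In other words, if a rational
change of variables leaves one flow free of denominators, then it leaves the
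whole hierarchy free of denominators. We assume no Hamiltonian structure, and
we put no condition on the dispersive or viscous terms. The theorem applies to
the shallow water equations, and to every semisimple Frobenius manifold whose
Stokes matrix has no isolated vertex. We also prove the converse, which is
easier, for perturbations without a first order term.

Theorem~\ref{sharp} shows that, among genuinely nonlinear systems, the
hypothesis is necessary. Thus Yang's equivalence extends to all finite orders
exactly when there are no characteristic integrals. For example, it extends
for a polytropic gas of exponent $2$, but not for the exponents $5/3$ and
$7/5$. Finally, a generic system with $n\ge3$ has no Riemann invariants, and
Theorem~\ref{rigid} shows that its quasi-trivial perturbations are all
trivial.

The proof of the main theorem analyzes the poles of the transformed flows.
These poles can only lie along a characteristic curve on which a Riemann
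invariant has an extremum. Along this curve the other Riemann invariants vary
freely. Since the first pole to appear is preserved by the unperturbed flow,
its leading coefficient must be a characteristic integral.

\smallskip
Section 2 sets up the notation, gives criteria for the absence of
characteristic integrals, and constructs an algebraic form of the hodograph
transformation of S.\ Tsarev \cite{T}. Section 3 contains the three theorems.
We do not treat systems which have some Riemann invariants but are not
semi-Hamiltonian. The examples of Theorem~\ref{sharp} are infinitesimal, and
we do not extend them to all orders.

We work with germs of holomorphic functions, and we do not use the summation
convention.

\section{Perturbations and commuting flows}

\subsection{Evolutionary vector fields}

Let $\CO$ be the ring of germs of holomorphic functions of
$u=(u^1,\dots,u^n)$ at a base point, and let $\p_i=\p/\p u^i$. Let
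$\CA=\CO[u^i_m\mid m\ge1]$ be the ring of differential polynomials, graded by
$\deg u^i_m=m$, with total derivative $\p$. The \emph{order} of an element is
the largest $m$ such that some $u^i_m$ occurs in it. The ring $\CA$ is
factorial. By a \emph{prime} we mean an irreducible homogeneous element of
positive degree. Let $\CR$ be the graded ring obtained by inverting all the
primes. An element of $\CR$ which has no pole along any prime lies in $\CA$.

An evolutionary vector field $S$ is a derivation commuting with $\p$. We
identify it with its characteristic $(S^i)$, where $S^i=S(u^i)$, so that
$[S,S']^i=S(S'^i)-S'(S^i)$. We call $S$ \emph{polynomial} if it lies in
$\CV=\CA^n$.

Throughout, $X$ is a vector field with characteristic $V(u)u_1$, where the
matrix $V$ has distinct eigenvalues $v_1,\dots,v_n$ at the base point. Let
$\omega^1,\dots,\omega^n$ be a coframe of left eigenvectors of $V$, and let
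\[
  \tau_i=X-v_i\p
\]
be the derivative along the $i$-th family of characteristics. Applying
$\omega^i$ to the formula for the bracket, we obtain
\begin{equation}\label{frame}
  \omega^i([X,S])=\tau_i\,\omega^i(S)-\sum_jB^i_j\,\omega^j(S),
  \qquad B^i_j\in\CA .
\end{equation}

\begin{lemma}\label{poles}
If $S\in\CR^n$ has a pole along a prime $\Delta$ and $[X,S]$ does not, then
$\Delta$ divides $\tau_i\Delta$ for some $i$.
\end{lemma}
\begin{proof}
Choose $i$ so that the order $r$ of the pole of $\omega^i(S)$ is maximal. If
$\Delta$ does not divide $\tau_i\Delta$, then $\tau_i\omega^i(S)$ has a pole
of order $r+1$. No other term of \eqref{frame} has such a pole.
\end{proof}

\subsection{Formal perturbations}

A \emph{perturbation} of a vector field $X$ of degree $1$ is a series
\[
  \XX=X+\sum_{k\ge1}\epsilon^kX_k,\qquad X_k\in\CV,\quad \deg X_k=k+1 .
\]
We allow formal power series, and also series taken modulo a fixed power of
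$\epsilon$. All the definitions and proofs below apply to both.

A \emph{quasi-Miura transformation} is a substitution
$u\mapsto u+\sum_k\epsilon^k\psi_k$, with $\psi_k\in\CR^n$ of degree $k$. It
acts on vector fields by
\[
  \Phi=\exp\ad\sum_{k\ge1}\epsilon^kK_k,\qquad K_k\in\CR^n,\quad\deg K_k=k .
\]
It is a \emph{Miura transformation} if all the $K_k$ are polynomial. A
perturbation is \emph{quasi-trivial} if $\XX=\Phi X$ for some quasi-Miura
transformation $\Phi$, and \emph{trivial} if $\Phi$ can be taken to be a Miura
transformation.

We say that $X$ is \emph{diagonal} if the coordinates are chosen so that
$\omega^i=du^i$. In this case we put
\[
  \CAhat=\CA[1/u^1_1,\dots,1/u^n_1],\qquad \CVhat=\CAhat^n .
\]
For diagonal $X$ we also allow $K_k\in\CR[L]^n$, where the $L_i=\log u^i_1$
are indeterminates of degree $0$ with the usual derivatives. This is the kind
of logarithm which occurs in \cite{LZ2,Y}.

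\subsection{Semi-Hamiltonian systems}

Let $X$ be diagonal, and put $\Gamma_{ij}=\p_jv_i/(v_j-v_i)$ for $i\ne j$. The
system is \emph{semi-Hamiltonian} if there are units $H_i\in\CO$ with
$\p_j\log H_i=\Gamma_{ij}$ for all $j\neq i$. Every system with $n=2$ is
semi-Hamiltonian in suitable coordinates, and so is every diagonal Hamiltonian
system. It is \emph{genuinely nonlinear} if no $\p_iv_i$ vanishes identically.

We recall the following facts from \cite{T}. For a semi-Hamiltonian system,
\begin{equation}\label{tsarev}
  \p_l\Gamma_{ij}=\Gamma_{ij}\Gamma_{jl}+\Gamma_{il}\Gamma_{lj}
  -\Gamma_{ij}\Gamma_{il},\qquad i,j,l\ \text{distinct}.
\end{equation}
The polynomial vector fields of degree $1$ which commute with $X$ are the
fields $Y_w=(w^iu^i_1)$, where $w\in\CO^n$ solves
\begin{equation}\label{linear}
  \p_jw^i=\Gamma_{ij}(w^j-w^i),\qquad i\ne j .
\end{equation}
The restriction of each $w^i$ to the $u^i$-axis through the base point may be
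prescribed arbitrarily. Let $\hh$ be the space of solutions. It contains
$v=(v_i)$ and $e=(1,\dots,1)$, and $Y_v=X$, $Y_e=\p$.

A perturbation $\XX$ of $X$ is \emph{integrable} if, for every $w\in\hh$, some
perturbation of $Y_w$ commutes with $\XX$.

Put $\tau^w_i=Y_w-w^i\p$. Then
\begin{equation}\label{bracket}
  [Y_w,S]^i=\tau^w_iS^i-u^i_1\sum_j(\p_jw^i)S^j .
\end{equation}
Since $\tau^w_iu^i_1=u^i_1\,\p w^i$, for $S^i=u^i_1\sigma^i$ this becomes
\begin{equation}\label{bracket2}
  [Y_w,S]^i=u^i_1\Bigl(\tau^w_i\sigma^i
  -\sum_{j\ne i}(\p_jw^i)\,u^j_1\,(\sigma^j-\sigma^i)\Bigr).
\end{equation}

Let $\CD$ be the $\CO$-module of linear differential operators $\hh\to\CO$. It
is free, with basis
\[
  W^i_m:\ w\mapsto\p_i^mw^i,\qquad m\ge0 .
\]
We write $W^i=W^i_0$. The derivations $\p_j$ act on $\CD$. We have
$\p_iW^i_m=W^i_{m+1}$, while differentiation of \eqref{linear} gives, for
$j\ne i$ and $m\ge1$,
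\begin{equation}\label{dW}
  \p_jW^i_m=-\Gamma_{ij}W^i_m+\sum_{0<k<m}A^{ij}_{mk}W^i_k
  +t^{ij}_m(W^j-W^i),
\end{equation}
with coefficients in $\CO$. Evolutionary vector fields act on $\CR\otimes\CD$
by the chain rule. (Tensor products are over $\CO$.) We write $Y_W$ for the
element $w\mapsto Y_w$ of $\CV\otimes\CD$.

Let $\CD_M$ be the span of the $W^i_m$ with $m\le M$. Choose solutions $w_a$
whose $M$-jets at the base point form a basis, and let $\ell_a$ be the dual
basis of $\CD_M$. Then
\begin{equation}\label{dual}
  P=\sum_aP(w_a)\,\ell_a,\qquad P\in\CR[L]\otimes\CD_M .
\end{equation}
In particular, $P$ vanishes, or is polynomial, or has coefficients in
$\CAhat$, if and only if the same is true of $P(w)$ for every $w\in\hh$.

\subsection{Characteristic integrals}

A \emph{characteristic integral} of the $i$-th family is a nonzero linear
combination $\ell$ of the $W^j_m$, with meromorphic coefficients, such that
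\[
  \p_j\ell=0\quad\text{for all } j\ne i .
\]
Thus $\ell(w)$ is a function of $u^i$ alone for every $w\in\hh$. These are the
integrals which occur in Darboux's method of integration; see \cite{A}.

\begin{lemma}\label{relative}
Suppose that $\ell\neq0$ and that $\p_j\ell=\mu_j\ell$ for all $j\ne i$, with
meromorphic functions $\mu_j$. Then $\ell$ involves only the $W^i_m$, and a
multiple of $\ell$ is a characteristic integral. A system without
characteristic integrals is genuinely nonlinear.
\end{lemma}
\begin{proof}
Let $j\ne i$. If $W^j_m$ occurs in $\ell$, with $m$ maximal, then $W^j_{m+1}$
occurs in $\p_j\ell$ by \eqref{dW}, which is impossible. Hence
$\ell=aW^i_M+\cdots$, where $a\ne0$ and the dots involve the $W^i_m$ with
$m<M$. The coefficient of $W^i_M$ gives $\p_ja-\Gamma_{ij}a=\mu_ja$, so that
$H_i\ell/a$ is a characteristic integral.

If $\p_iv_i=0$, evaluate \eqref{dW} with $m=1$ on the solution $v$. We obtain
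$t^{ij}_1=0$ for all $j\neq i$, so $H_iW^i_1$ is a characteristic integral.
\end{proof}

For $n=2$, Laplace's cascade \cite{Da} produces operators $\ell_{-1}=W^2$,
$\ell_0=W^1$ and $\ell_m=W^1_m+\cdots$ such that
\[
  (\p_2+\Gamma_{12})\ell_m=h_m\ell_{m-1},\qquad m\ge0 .
\]
It continues as long as the Laplace invariants $h_m$ are not identically zero.
If $h_m=0$, then $H_1\ell_m$ is an integral. If no $h_m$ vanishes, there is no
integral of the first family: when $a_k\ne0$, the derivative
$\p_2\sum_{m\ge k}a_m\ell_m$ contains the term $a_kh_k\ell_{k-1}$. Thus the
system has no characteristic integrals exactly when the cascade does not
terminate in either direction.

For example, a polytropic gas of exponent $\gamma\ne1$ has
\[
  v_{1,2}=\tfrac12(u^1+u^2)\pm\tfrac{\gamma-1}4(u^1-u^2),\qquad
  \Gamma_{12}=-\Gamma_{21}=\frac{\kappa}{u^2-u^1},\qquad
  \kappa=\frac{3-\gamma}{2(\gamma-1)} .
\]
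Induction on $m\ge1$ gives
\[
  \ell_m=\Bigl(\p_1-\frac{\kappa+2m-1}{u^2-u^1}\Bigr)\ell_{m-1},\qquad
  h_m=\frac{m^2-\kappa^2}{(u^2-u^1)^2}.
\]
Hence characteristic integrals exist if and only if $\kappa$ is an integer.
For shallow water, $\gamma=2$ and $\kappa=\frac12$. For $\gamma=5/3$ and
$\gamma=7/5$, we have $\kappa=1$ and $\kappa=2$.

The principal hierarchy of a semisimple Frobenius manifold consists of flows
$Y_w$, where the $u^i$ are the canonical coordinates and
$\sum_iH_i^2(du^i)^2$ is the flat metric. Let $\Sigma$ be its Stokes matrix.

\begin{proposition}\label{frobenius}
If the $i$-th family of the principal hierarchy has a characteristic integral,
then $\Sigma_{ik}=\Sigma_{ki}=0$ for all $k\ne i$.
\end{proposition}
\begin{proof}
We use the following description of $\Sigma$ from \cite[Lecture 4]{D1}. There
are two matrices $\Psi_R(u,\zeta)$ and $\Psi_L(u,\zeta)$, holomorphic in
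$\zeta$ in sectors of opening greater than $\pi$, whose columns have the form
$(H_jw^j)_j$ with $w$ a solution of \eqref{linear}. Both have the asymptotics
$(1+O(1/\zeta))\exp(\zeta\operatorname{diag}(u^j))$, locally uniformly in $u$.
On the two overlaps of the sectors, $\Psi_L=\Psi_R\Sigma$ and
$\Psi_L=\Psi_R\Sigma^T$.

Work near a point where the integral $\ell=aW^i_M+\cdots$ is holomorphic and
$a\ne0$. Let $f_k$ be its value on the $k$-th column of either matrix. Then
$f_k=O(|\zeta|^M|e^{\zeta u^k}|)$, and $f_i\sim(a/H_i)\zeta^Me^{\zeta u^i}$ is
nonzero. If $k\ne i$, then $f_k$ does not depend on $u^k$. Letting $u^k$ vary
in a disc of radius $\delta$ around $u^k_0$, we obtain
\[
  e^{-\zeta u^k_0}f_k=O\bigl(|\zeta|^Me^{-\delta|\zeta|}\bigr).
\]
A holomorphic function which decays exponentially in a sector of opening
greater than $\pi$ is zero. Hence $f_k=0$ for $k\ne i$. Applying $\ell$ to the
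$k$-th column of the two Stokes relations gives the result.
\end{proof}

\subsection{The hodograph map}

By \eqref{dW}, we have $\p^mW^i\equiv(u^i_1)^mW^i_m$ modulo
$\CA\otimes\CD_{m-1}$. The elements $\p^mW^i$ therefore form a basis of
$\CAhat\otimes\CD$ over $\CAhat$. Define an $\CAhat$-linear map
\[
  \ev:\CAhat\otimes\CD\to\CAhat,\qquad \ev(\p^mW^i)=\delta_{m,1}.
\]
It lowers the degree by $1$. Informally, $\ev$ evaluates an operator at $x=0$
on the solution of \eqref{linear} determined by Tsarev's hodograph equations
$w^i(u(x))=x$.

\begin{lemma}\label{evlemma}
For $P\in\CAhat\otimes\CD$ and $w\in\hh$,
\begin{equation}\label{ev1}
  \ev(Y_wP)=Y_w\ev(P)+P(w).
\end{equation}
If $S\in\CVhat$ has degree $d$, then
\begin{equation}\label{ev2}
  \ev\,[Y_W,S]=(d-1)S .
\end{equation}
\end{lemma}
\begin{proof}
The difference of the two sides of \eqref{ev1} is $\CAhat$-linear in $P$, so
we may take $P=\p^mW^i$. Then
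\[
  Y_wP=\p^m\Bigl(w^i\,\p W^i
  +\sum_{j\ne i}\Gamma_{ij}\,u^j_1\,(w^j-w^i)(W^j-W^i)\Bigr).
\]
Since $\ev\p^k(W^j-W^i)=0$ for all $k$, we get $\ev(Y_wP)=\p^mw^i=P(w)$. Also
$Y_w\ev(P)=0$. This proves \eqref{ev1}.

For \eqref{ev2}, use \eqref{bracket}. We have $\ev\p^m(W^ju^j_1)=mu^j_m$, so
$\ev(Y_WS^i)=dS^i$. Moreover, $\ev(W^i)=0$ and
$\ev(u^i_1\p_jW^i)=\delta_{ij}$.
\end{proof}

For $m\ge1$, put $y^i_m=\ev(W^i_m)$. These elements have degree $-1$, and
$y^i_1=1/u^i_1$. Taking $w=e$ in \eqref{ev1} gives
\[
  u^i_1\,y^i_{m+1}=\p y^i_m-\sum_{j\ne i}u^j_1\ev(\p_jW^i_m).
\]
By \eqref{dW} and induction, $y^i_m\in\CA[1/u^i_1]$, and for $m\geq2$ it
equals $-u^i_m/(u^i_1)^{m+1}$ plus terms of lower order. Hence the $y^i_m$ are
algebraically independent over $\CO$, and
\[
  \CAhat=\CO[y][1/y^1_1,\dots,1/y^n_1].
\]
Define derivations $\nabla_j$ and $T$ of $\CO[y]$ by
\[
  \nabla_j|_{\CO}=\p_j,\quad \nabla_jy^i_m=\ev(\p_jW^i_m),\qquad
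  T|_{\CO}=0,\quad Ty^i_m=\p_i^mv_i .
\]
Thus $\nabla_iy^i_m=y^i_{m+1}$, and for $j\ne i$,
\begin{equation}\label{nabla}
  \nabla_jy^i_m=-\Gamma_{ij}y^i_m+\sum_{0<k<m}A^{ij}_{mk}y^i_k .
\end{equation}
Formula \eqref{ev1}, for $w=v$ and $w=e$, shows that
\begin{equation}\label{tauy}
  \tau_i=\sum_{j\ne i}\frac{v_j-v_i}{y^j_1}\,\nabla_j-T .
\end{equation}

\section{Quasi-trivial perturbations of systems of hydrodynamic type}

\subsection{Systems without Riemann invariants}

The $i$-th family has a Riemann invariant if $\omega^i\wedge d\omega^i=0$. For
$n\ge3$ this is a nontrivial differential condition on $V$.

\begin{theorem}\label{rigid}
If no family of $X$ has a Riemann invariant, then every quasi-trivial
perturbation of $X$ is trivial. In fact, if $\Phi X$ is polynomial, then
$\Phi$ is a Miura transformation.
\end{theorem}
\begin{proof}
If $K_1,\dots,K_{k-1}$ are polynomial, then so is $[K_k,X]$. By
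Lemma~\ref{poles} and induction, it suffices to prove the following: if a
homogeneous polynomial $\Delta$ of positive degree satisfies
$\tau_1\Delta=\Lambda\Delta$ with $\Lambda$ polynomial, then
$\omega^1\wedge d\omega^1=0$. In proving this we allow meromorphic
coefficients. Note that $\Lambda$ has degree $1$.

Write $d\omega^i=\sum_{j<l}c^i_{jl}\,\omega^j\wedge\omega^l$. We must show
that $c^1_{jl}=0$ for $1<j<l$. Use the generators $p^i_m=\p^{m-1}p^i$ of
$\CA$, where $p^i=\omega^i(u_1)$. The identity
$X(\omega^i(u_1))-\p(\omega^i(X))=d\omega^i(X,u_1)$ gives
\begin{equation}\label{taup}
  \tau_1p^i_m=\p^m(v_ip^i)-v_1p^i_{m+1}
  +\p^{m-1}\sum_{j<l}(v_j-v_l)\,c^i_{jl}\,p^jp^l .
\end{equation}
The right-hand side is $(v_i-v_1)p^i_{m+1}$ plus nonlinear terms of order at
most $m$.

Choose $\Delta$ of minimal order $m$. The coefficient of $p^j_{m+1}$ in
$\tau_1\Delta$ shows that $\Delta$ does not involve $p^j_m$ for $j\ne1$. If
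$m=1$, then $\Delta$ is a multiple of a power of $p^1$. In this case $p^1$
divides $\tau_1p^1$, and \eqref{taup} gives the result.

Let $m\ge2$, and put $q=p^1_m$. Then $\Delta=aq^\nu+bq^{\nu-1}+\cdots$, with
coefficients of order less than $m$. By \eqref{taup},
$\tau_1q=\alpha q+\beta$, where $\alpha$ and $\beta$ do not involve $q$. The
$\tau_1$-derivatives of the coefficients of $\Delta$ do not involve $q$
either. The coefficient of $q^\nu$ gives $\tau_1a=(\Lambda-\nu\alpha)a$. By
minimality, $a$ has degree $0$, so we may assume that $a=1$ and
$\Lambda=\nu\alpha$. The coefficient of $q^{\nu-1}$ now gives
\[
  \tau_1(q+b/\nu)=\alpha\,(q+b/\nu).
\]
Here $b$ has degree $m$ and order less than $m$, so it has no linear terms.

Fix $1<j<l$, and extract the quadratic terms $p^j_{r+1}p^l_{r'+1}$ from this
equation, writing such a term as $s^rt^{r'}$. There are none on the right, and
so
\[
  (v_j-v_l)\,c^1_{jl}\,(s+t)^{m-1}
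  +\bigl((v_j-v_1)s+(v_l-v_1)t\bigr)\,\tilde b(s,t)=0
\]
for some polynomial $\tilde b$. Setting $s=v_l-v_1$ and $t=v_1-v_j$, we
conclude that $c^1_{jl}=0$.
\end{proof}

\subsection{Infinitesimal symmetries}

From now on, $X$ is semi-Hamiltonian. The next lemma is the analogue for
systems of the uniqueness statements in \cite[\S\S3--4]{LZ2}.

\begin{lemma}\label{nosym}
Let $X$ be genuinely nonlinear. If $S\in\CVhat$ has degree at least $2$ and
$[X,S]=0$, then $S=0$.
\end{lemma}
\begin{proof}
Write $S^i=u^i_1\sigma^i$. By \eqref{bracket2},
\[
  \tau_i\sigma^i=\sum_{j\ne i}\frac{\p_jv_i}{y^j_1}\,(\sigma^j-\sigma^i).
\]
Regard the $\sigma^i$ as Laurent polynomials in $t=y^1_1$. Suppose that the
maximal order of their poles at $t=0$ is $r\ge1$, and that it is attained by
$\sigma^i$. We use \eqref{tauy}.

If $i=1$, then $\tau_1$ is regular at $t=0$ and
$\tau_1t\equiv-\p_1v_1\pmod t$. The left-hand side has a pole of order $r+1$,
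and the right-hand side one of order at most $r$. If $i\ne1$, then $t\tau_i$
is regular at $t=0$ and $t\tau_it\equiv(v_1-v_i)y^1_2\pmod t$. The left-hand
side has a pole of order $r+2$, and the right-hand side one of order at most
$r+1$. Both cases are impossible.

The same argument applies to each $y^j_1$, so $\sigma^i\in\CO[y]$. This ring
has no elements of positive degree.
\end{proof}

\subsection{Integrable perturbations}

Our main theorem is the following.

\begin{theorem}\label{mainthm}
Let $X$ be a semi-Hamiltonian system without characteristic integrals.
\begin{enumerate}
\item Every quasi-trivial perturbation of $X$ is integrable. More precisely,
if $\Phi$ is a quasi-Miura transformation and $\Phi X$ is polynomial, then
$\Phi Y_w$ is polynomial for every $w\in\hh$.
\item Conversely, every integrable perturbation of $X$ with $X_1=0$ is
quasi-trivial, by a transformation with coefficients in $\CAhat$.
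\end{enumerate}
\end{theorem}

The hypothesis depends only on the system \eqref{linear}. In part (1), we may
therefore take for $X$ any flow of the hierarchy with distinct speeds. By
Proposition~\ref{frobenius}, the theorem applies to every semisimple Frobenius
manifold such that each index $i$ has a nonzero off-diagonal Stokes entry
$\Sigma_{ik}$ or $\Sigma_{ki}$. The proof of part (2) uses only genuine
nonlinearity.

As in \cite{LZ2}, we order monomials in a sequence of variables
lexicographically, comparing first the exponents of the variable of highest
index. Replacing one factor by a monomial in variables of lower index lowers a
monomial in this ordering.

\subsubsection{The polar divisors}

\begin{proposition}\label{divisors}
Suppose that there are no characteristic integrals. If a prime $\Delta$
divides $\tau_i\Delta$, then $\Delta$ is $u^i_1$, up to a unit.
\end{proposition}
\begin{proof}
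Take $i=1$. For $j\ne1$, the prime $u^j_1$ does not divide
$\tau_1u^j_1=(v_j-v_1)u^j_2+u^j_1\p v_j$. Suppose, then, that $\Delta$ is none
of the $u^j_1$. Multiplying it by a Laurent monomial in the $y^j_1$, we obtain
a nonconstant homogeneous polynomial $G\in\CO[y]$ which is not divisible by
any $y^j_1$ and which divides $\tau_1G$ in $\CAhat$. Divisibility of a
polynomial by $G$ has the same meaning in $\CAhat$ and in $\CO[y]$.

Let $j\ne1$, and suppose that $y^j_m$ occurs in $G$, with $m$ maximal. By
\eqref{tauy} and \eqref{nabla}, the coefficient of $y^j_{m+1}$ in $\tau_1G$ is
a unit times $\p G/\p y^j_m$. This cannot be divisible by $G$. Hence $G$ is a
polynomial in the $y^1_m$ alone, and so are $TG$ and $\nabla_jG$ for $j\ne1$.
Comparing the coefficients of the $1/y^j_1$ in \eqref{tauy}, we see that $G$
divides each of them. For reasons of degree,
\[
  TG=0,\qquad \nabla_jG=\mu_jG,\quad \mu_j\in\CO\quad(j\ne1).
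\]

Put $T_j=\sum_mt^{1j}_m\,\p/\p y^1_m$. Evaluating \eqref{dW} on $v$ shows that
$[\nabla_j,T]=(v_j-v_1)T_j$ on polynomials in the $y^1_m$. Hence $T_jG=0$. Now
consider the nonzero element
\[
  dG=\sum_m\frac{\p G}{\p y^1_m}\,W^1_m\in\CO[y^1_1,y^1_2,\dots]\otimes\CD,
\]
and let $\nabla_j$ act on $\CD$ as $\p_j$. By \eqref{dW} and \eqref{nabla},
\[
  \nabla_j(dG)=d(\nabla_jG)+(T_jG)(W^j-W^1)=\mu_j\,dG .
\]
Let $\ell\in\CD$ be the coefficient of the leading monomial of $dG$ in the
$y^1_m$. Since \eqref{nabla} is triangular, $\p_j\ell\in\CO\ell$ for all
$j\ne1$. By Lemma~\ref{relative}, there is a characteristic integral, contrary
to the hypothesis.
\end{proof}

\subsubsection{The polar parts}

The heart of the proof is the following statement.

\begin{proposition}\label{key}
Suppose that there are no characteristic integrals. If
$S\in\CVhat\otimes\CD$ and $[X,S]$ is polynomial, then $S$ is polynomial.
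\end{proposition}
\begin{proof}
Suppose that $S$ has a pole, say along $z=u^1_1$. Let $r\ge1$ be the maximal
order of this pole among the components of $S$. We construct a characteristic
integral in three steps.

\smallskip\noindent\emph{Step 1.}
For $j\ne1$ we have $\tau_jz\equiv(v_1-v_j)u^1_2\pmod z$, so $\tau_j$ raises
the order of a pole along $z$. By \eqref{bracket}, the pole of $S^j$ has order
less than $r$. Thus $S^1=z^{-r}P$, where $P$ is regular along $z$ and is
nonzero modulo $z$.

Since $\tau_1z=z\,\p v_1$, the derivation $\tau_1$ acts on the ring
\[
  \bar\CA=\CO\bigl[u^1_m\ (m\ge2);\ u^j_m,\ 1/u^j_1\ (j\ne1,\ m\ge1)\bigr]
\]
of residues modulo $z$. In the first component of \eqref{bracket}, the sum
carries a factor $z$. The coefficient of $z^{-r}$ therefore gives
\begin{equation}\label{leading}
  \tau_1P=r\chi P\quad\text{in }\bar\CA\otimes\CD,
\end{equation}
where $\chi$ is the residue of $\p v_1$.

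\smallskip\noindent\emph{Step 2.}
For $j\ne1$, put $\xi^j_m=\tau_1^mu^j$. This element is homogeneous of degree
$m$, with linear part $(v_j-v_1)^mu^j_m$, so its other terms have order less
than $m$. Also $\xi^j_1=(v_j-v_1)u^j_1$. We may thus use the $\xi^j_m$ in
place of the $u^j_m$ as generators of $\bar\CA$, without changing the
filtration by order. In these generators,
\[
  \chi=\sum_{j\ne1}\Gamma_{1j}\xi^j_1,\qquad
  \tau_1\xi^j_m=\xi^j_{m+1},\qquad
  \tau_1\ell=\sum_{j\ne1}\xi^j_1\,\p_j\ell\quad(\ell\in\CO\text{ or }\CD).
\]
For $m\ge2$, we have in $\bar\CA$
\[
  \tau_1u^1_m=\p^m(v_1z)-v_1u^1_{m+1}
  =m\chi\,u^1_m+\sum_{a=2}^{m-1}\tbinom ma(\p^av_1)\,u^1_{m+1-a},
\]
and the last sum has order less than $m$.

Regard $P$ as a polynomial in $u^1_2,u^1_3,\dots$. Let
$\prod_m(u^1_m)^{\nu_m}$ be its leading monomial, and let
$\ell\ne0$ be the coefficient, which lies in
$\CO[\xi^j_m,1/\xi^j_1]\otimes\CD$. By the formulas above, the coefficient of
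this monomial in \eqref{leading} is
\begin{equation}\label{leading2}
  \tau_1\ell=c\,\chi\,\ell,\qquad c=r-\sum_mm\nu_m .
\end{equation}

\smallskip\noindent\emph{Step 3.}
Suppose that some $\xi^j_m$ occurs in $\ell$, and take $m$ maximal. Then
$\xi^j_{m+1}$ occurs on the left of \eqref{leading2}, with coefficient
$\p\ell/\p\xi^j_m$, but it does not occur on the right. Hence $\ell\in\CD$.
The coefficient of $\xi^j_1$ in \eqref{leading2} now gives
$\p_j\ell=c\,\Gamma_{1j}\ell$ for every $j\ne1$. Thus $H_1^{-c}\ell$ is a
characteristic integral.
\end{proof}

\subsubsection{The proof of part (1)}

Write $\Phi X=X+\sum_k\epsilon^kX_k$ and $\Phi Y_W=\sum_{k\ge0}\epsilon^kZ_k$.
The coefficient $Z_k$ lies in $\CR[L]^n\otimes\CD$ and has degree $k+1$, and
$Z_0=Y_W$. Let $k\ge1$, and assume that $Z_0,\dots,Z_{k-1}$ are polynomial.
Since $\Phi X$ and $\Phi Y_W$ commute,
\[
  [X,Z_k]=-\sum_{a=1}^k[X_a,Z_{k-a}]
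\]
is polynomial.

We first show that $Z_k$ contains no logarithms. Otherwise, let $S\ne0$ be the
coefficient in $Z_k$ of a monomial of maximal degree in the $L_i$. Then
$[X,S]=0$. By Lemma~\ref{poles} and Proposition~\ref{divisors}, $S(w)\in\CVhat$
for every $w\in\hh$. By Lemmas~\ref{relative} and~\ref{nosym}, $S(w)=0$, which
is a contradiction.

Thus $Z_k\in\CR^n\otimes\CD$. Applying Lemma~\ref{poles} and
Proposition~\ref{divisors} to each $Z_k(w)$, and using \eqref{dual}, we find
that $Z_k\in\CVhat\otimes\CD$. By Proposition~\ref{key}, $Z_k$ is polynomial.
This completes the induction. \qed

\subsubsection{The cocycles}

For part (2) we use the scaling of $x$ as a homotopy. This is the same device
by which the dilaton equation determines the higher genus free energies from
their derivatives (see \cite{DZ}).

\begin{lemma}\label{cocycle}
Let $c:\hh\to\CVhat$ be a linear map with $c(e)=0$, whose values have degree
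$d\ge3$ and bounded order. Suppose that $[Y_{w'},c(w)]=[Y_w,c(w')]$ for all
$w,w'\in\hh$. Then there is $K\in\CVhat$ of degree $d-1$ such that
$c(w)=[Y_w,K]$ for all $w$.
\end{lemma}
\begin{proof}
Let $M\ge1$ bound the order of the $c(w)$. Then $[Y_W,c(w)]$ lies in
$\CVhat\otimes\CD_M$. By \eqref{ev2} and \eqref{dual},
\[
  (d-1)\,c(w)=\sum_a\ev(\ell_a)\,[Y_{w_a},c(w)]
  =\sum_a\ev(\ell_a)\,[Y_w,c(w_a)] .
\]
The right-hand side is a differential operator in $w$, so
$c\in\CVhat\otimes\CD$.

Now apply $\ev$ to the identity $[Y_w,c]=[Y_W,c(w)]$. By \eqref{bracket}, and
by \eqref{ev1} for the solutions $w$ and $e$, the $i$-th component on the left
becomes
\[
  [Y_w,\ev c]^i+c^i(w)-w^ic^i(e).
\]
By \eqref{ev2}, the right-hand side becomes $(d-1)c(w)$. Since $c(e)=0$, we
may take $K=\ev(c)/(d-2)$.
\end{proof}

\subsubsection{The proof of part (2)}

Let $\YY(w)$ be a perturbation of $Y_w$ commuting with $\XX$. If a series
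commutes with $\XX$, its first nonzero coefficient commutes with $X$. Lemma
\ref{nosym} therefore shows that $\YY(w)$ is unique and linear in $w$, that
$\YY(v)=\XX$ and $\YY(e)=\p$, and that the $\YY(w)$ commute with one another.

Suppose that a quasi-Miura transformation $\Psi$ with coefficients in $\CAhat$
gives $\Psi\XX=X+O(\epsilon^k)$, where $k\ge2$. Since $X_1=0$, we may start
with $k=2$ and $\Psi=1$. By Lemma~\ref{nosym},
\[
  \Psi\YY(w)=Y_w+\epsilon^kc(w)+O(\epsilon^{k+1}).
\]
The order of $c(w)$ is bounded independently of $w$, because the coefficients
of $\YY(w)$ are polynomials of prescribed degree. The commutativity of the
$\Psi\YY(w)$ shows that $c$ satisfies the hypotheses of Lemma~\ref{cocycle},
with $d=k+1$. Thus $c(v)=[X,K]$ for some $K\in\CVhat$ of degree $k$, and
\[
  \exp(\epsilon^k\ad K)\,\Psi\XX=X+O(\epsilon^{k+1}).
\]
The result follows by induction on $k$. \qed

\subsection{Hamiltonian perturbations}

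In \cite{Y}, integrability is defined by means of conservation laws. Part (1)
of Theorem~\ref{mainthm} gives this form of integrability as well. Suppose that
$X$ is Hamiltonian for an operator $\eta\p$, where $\eta$ is a constant
symmetric invertible matrix in some coordinates $q^\alpha$. Call $\Phi$
\emph{canonical} if each $K_k$ is the Hamiltonian vector field of a functional
whose density lies in $\CR[L]$ and has degree $k-1$.

\begin{corollary}
Suppose that $X$ has no characteristic integrals, that $\Phi$ is canonical,
and that $\Phi X$ is polynomial. Then every conservation law $\int f(u)\,dx$
of $X$ extends to a conservation law of $\Phi X$ with polynomial density, and
these extensions are in involution.
\end{corollary}
\begin{proof}
The Hamiltonian vector field of $\int f\,dx$ is some $Y_w$. Hence $\Phi Y_w$
is the Hamiltonian vector field of the transformed functional
$\sum_k\epsilon^kF_k$. Let $g=\delta F_k/\delta q^\alpha$, with $k\ge1$. This
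element has degree $k$, and $\p g$ is polynomial by Theorem~\ref{mainthm}.
Now $\p$ is injective on elements of $\CR$ of positive degree, and it raises
the order of every pole. So $g$ has neither logarithms nor poles. By the
homotopy formula of the inverse problem of the calculus of variations
\cite[\S5.4]{O}, $F_k$ may be replaced by a functional with polynomial density
and the same variational derivatives.

The Poisson bracket of two of the resulting functionals has zero Hamiltonian
vector field, and all its terms have positive degree. It therefore vanishes.
This applies in particular to the bracket with the Hamiltonian of $\Phi X$.
\end{proof}

\subsection{Systems with a characteristic integral}

We conclude by showing that the hypothesis of Theorem~\ref{mainthm} cannot be
weakened.

\begin{theorem}\label{sharp}
Let $X$ be a genuinely nonlinear semi-Hamiltonian system with a characteristic
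integral, and let the base point be generic. Then there is $K\in\CVhat$, of
even degree $k\geq2$, such that $[K,X]$ is polynomial and the perturbation
\[
  \XX=X+\epsilon^k[K,X]\pmod{\epsilon^{2k}}
\]
is quasi-trivial but not integrable, even modulo $\epsilon^{k+1}$.
\end{theorem}

Together, Theorems~\ref{mainthm} and~\ref{sharp} give the following for a
genuinely nonlinear semi-Hamiltonian system at a generic point:
\emph{quasi-triviality implies integrability, modulo every power of
$\epsilon$, if and only if there is no characteristic integral.}

\begin{proof}
Let $\ell$ be an integral of the first family. We may assume that its
coefficients are holomorphic. The functions $\ell(e)$ and $\ell(v)$ depend
only on $u^1$. Composing $\ell$ with a nonzero ordinary differential operator
in $u^1$ which annihilates both, we may assume that $\ell(e)=\ell(v)=0$. Since
$\tau^w_1\ell=0$, formula \eqref{ev1} gives
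\begin{equation}\label{evl}
  \tau^w_1\ev(\ell)=-\ell(w),\qquad w\in\hh .
\end{equation}
Put $z=u^1_1$ and $H=H_1$. By Lemma~\ref{relative}, $\ev(\ell)\in\CA[1/z]$.

\smallskip\noindent\emph{Step 1: expansion at an extremum of $u^1$.}
Let $\CC$ be the ring generated over $\CO$ by $1/u^1_2$ and all the jet
variables except $z$. Put $\CB=\CC((z))$ and $\CB_+=\CC[[z]]$. The derivations
$\p$ and $Y_w$ extend continuously to $\CB$ and preserve $\CB_+$. Let $\CZ$ be
the kernel of $\p$ in $\CB$. It is preserved by every $Y_w$.

The derivation $\theta=(u^1_2)^{-1}\p$ satisfies $\theta z=1$. It follows that
$\CZ\subset\CB_+$, and that every $f\in\CB_+$ is congruent modulo $z$ to a
unique element of $\CZ$, namely
\[
  f^\circ=\sum_{m\ge0}\frac{(-z)^m}{m!}\,\theta^mf .
\]
Since $\tau^w_1$ preserves $z\CB_+$ and agrees with $Y_w$ on $\CZ$, we have
$Y_w(f^\circ)=(\tau^w_1f)^\circ$. Now $\tau^w_1u^1=0$, and modulo $z$ we have
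$\tau^w_1u^1_2\equiv2u^1_2\,\p w^1$ and $\tau^w_1H\equiv H\,\p w^1$. Hence
\[
  \lambda=(u^1)^\circ\quad\text{and}\quad J=(u^1_2/H^2)^\circ
\]
are annihilated by every $Y_w$.

We have $u^1-\lambda=z^2/(2u^1_2)+O(z^3)$. So there is an element
$s=z/H+O(z^2)$ of $\CB_+$ with
\[
  s^2=2J(u^1-\lambda),
\]
and $\tau^w_1s=0$. Every element of $\CB$ has a unique expansion as a Laurent
series in $s$ with coefficients in $\CZ$, and $\tau^w_1$ acts on the
coefficients. Let $I\in\CZ$ be the constant term of $\ev(\ell)$. By
\eqref{evl},
\begin{equation}\label{YI}
  Y_wI=-\ell(w)^\circ .
\end{equation}
In particular, $XI=0$, while $Y_wI\ne0$ for some $w$. The elements $J$, $s$
and $I$ are homogeneous, of degrees $2$, $1$ and $-1$.

\smallskip\noindent\emph{Step 2: a singular symmetry.}
Regard $F=1/s$ as a function of $u^1$ with parameters $\lambda$ and $J$, so
that $F'=-J/s^3$. Define $S=(u^i_1\sigma^i)\in\CB^n$ by
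\[
  \sigma^1=F'/H,\qquad \sigma^j=\Gamma_{j1}F/H\quad(j\ne1).
\]
It has degree $0$, and poles of order at most $2$ in $z$. The pole of $S^1$
has order exactly $2$. We define $[Y_w,\cdot\,]$ on $\CB^n$ by
\eqref{bracket}. Since $\lambda$ and $J$ are annihilated by $\p$ and $Y_w$,
formula \eqref{bracket2} gives
\[
  [Y_w,S]^i=\sum_{l\ne i}u^i_1u^l_1\,(w^l-w^i)\,E_{il},\qquad
  E_{il}=\p_l\sigma^i-\Gamma_{il}(\sigma^l-\sigma^i),
\]
where $\p_l$ is taken at fixed $\lambda$ and $J$. In $E_{1l}$ and $E_{l1}$,
the terms with $F'$ cancel. What remains is a multiple of $F$, which has a
simple pole, and it is multiplied by $u^1_1=z$. If $i,l\ne1$, then
\[
  E_{il}=\bigl(\p_l\Gamma_{i1}-\Gamma_{i1}\Gamma_{1l}
  -\Gamma_{il}\Gamma_{l1}+\Gamma_{il}\Gamma_{i1}\bigr)F/H=0
\]
by \eqref{tsarev}. Hence $[Y_w,S]\in\CB_+^n$ for every $w\in\hh$.

\smallskip\noindent\emph{Step 3: the perturbation.}
Let $K$ be the polar part in $z$ of $J^NI^2S$. Only the first two coefficients
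of $J^N$ contribute to it. So for large $N$, no negative powers of $u^1_2$
occur, and $K\in\CA[1/z]^n$. Its degree is $k=2N-2$. Since $J^NI^2\in\CZ$,
Step 2 gives
\[
  [Y_w,K]\equiv2J^NI\,(Y_wI)\,S\pmod{\CB_+^n}.
\]
By \eqref{YI}, the bracket $[X,K]$ has no pole, and so it is polynomial. If
$\ell(w)\ne0$, then $I$ and $Y_wI$ are nonzero elements of $\CZ$, so they are
nonzero modulo $z$. In this case $[Y_w,K]$ has a double pole.

Modulo $\epsilon^{2k}$ we have $\XX=\exp(\epsilon^k\ad K)X$, so $\XX$ is
quasi-trivial. Choose $w$ with $\ell(w)\ne0$. By Lemma~\ref{nosym}, the only
homogeneous series with coefficients in $\CVhat$ and leading term $Y_w$ which
commutes with $\XX$ modulo $\epsilon^{k+1}$ is $Y_w+\epsilon^k[K,Y_w]$. This
is not polynomial, so $\XX$ is not integrable.
\end{proof}

\end{document}
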